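\documentclass[notitlepage,leqno,11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\f}{\varphi}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\proof}{\noindent{\bf Proof. }}
\newcommand{\QED}{\hfill$\square$\medskip}

\begin{document}

\title{Extremals for the Hardy-Poincar\'e inequality\\ with a boundary singularity: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\footnotesize{\bf Abstract.} Let $\Omega\subset\R^N$, $N\ge2$, be a smooth bounded
domain with $0\in\partial\Omega$. We give a short proof that the best constant in the
Hardy-Poincar\'e inequality with weight $|x|^{-2}$ is attained exactly when it is less than $N^2/4$.
Both implications come from one identity, applied to the exterior and to the interior
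tangent ball at $0$.}

\section*{Introduction}

Consider a smooth bounded domain $\Omega\subset\R^N$, $N\ge 2$, whose boundary passes through
the origin. For $\lambda\in\R$ we ask whether the infimum
\begin{equation}\label{eq:problem}
\mu_\lambda(\Omega):=\inf_{u\in H^1_0(\Omega)\setminus\{0\}}
\frac{\displaystyle\int_\Omega|\nabla u|^2\,dx-\lambda\int_\Omega u^2\,dx}
{\displaystyle\int_\Omega|x|^{-2}u^2\,dx}
\end{equation}
is attained. The answer depends on how it compares with the Hardy constant of a half-space,
$$
\mu^+:=\frac{N^2}{4}.
$$

A question of this kind was studied by Brezis and Marcus \cite{BM}, with the distance to
$\partial\Omega$ in place of $|x|$. Fall and Musina \cite{FM} solved it for (\ref{eq:problem})
when $\Omega$ is locally concave at $0$, that is, when $\Omega$ contains a half-ball centered at $0$.
Their existence proof approximates $\Omega$ by cones and localizes with cut-off functions.
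For nonexistence they average over half-spheres, remove a point singularity in a planar disk, and compare
the average with a family of logarithmic subsolutions. In \cite{FM2} they obtained sharper
nonexistence results by a comparison argument for an ordinary differential inequality.
Fall \cite{F} then removed the concavity assumption, using Fermi coordinates, an improved local
Hardy inequality and again a comparison with subsolutions. He also showed that
$\mu_\lambda(\Omega)=\mu^+$ for all sufficiently negative $\lambda$, a fact that we neither use nor reprove.

We give a new proof of the main theorem of \cite{FM}. Local concavity plays no role in it,
so we state the result in the generality reached in \cite{F}.

\begin{Theorem}\label{T:main}
Let $\Omega\subset\R^N$, $N\ge2$, be a smooth bounded domain with $0\in\partial\Omega$, and let
$\lambda\in\R$. Then $\mu_\lambda(\Omega)$ is attained if and only if $\mu_\lambda(\Omega)<\mu^+$.
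\end{Theorem}

The ``if'' part is Theorem \ref{T:ex}, and the ``only if'' part is Corollary \ref{C:ne}.
The idea is to replace $|x|^{-2}$ by the two-pole weight $|x|^{-2}|x-p|^{-2}$, where $[0,p]$ is a
diameter of a ball tangent to $\partial\Omega$ at $0$, scaled so that $|p|=1$.
For this weight the computations are exact, and the error is only $O(|x|^{-1})$.
The exterior ball gives a global inequality, so no localization is needed for existence.
The interior ball gives an explicit test function, and nonexistence follows from one application
of Green's formula and the Cauchy-Schwarz inequality. There are no spherical averages, removable
singularities or comparison arguments, and the value of $\sup_\lambda\mu_\lambda(\Omega)$ is never needed.
We take for granted only Rellich's theorem, interior elliptic regularity and the strong maximum principle.

Several ingredients are known. Lemma \ref{L:id} is an instance of the construction of
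Devyver, Fraas and Pinchover \cite{DFP}, which starts from the geometric mean and the ratio
of two positive solutions. The two-pole Hardy inequality behind Lemma \ref{L:hardy} is in
Cazacu \cite[Theorem 1.3]{C}; see also Barbatis, Filippas and Tertikas \cite[Section 3]{BFT}.
We prove both lemmas in full. The compactness argument is of the type used in \cite{BM,FM}, and
proving nonexistence by a choice of test function is a classical strategy, see \cite{MP}.
Our contribution is to derive both halves of the theorem from Lemma \ref{L:id},
and to replace the comparison arguments of \cite{FM,FM2,F} by the test function (\ref{eq:test}).

\medskip

Section \ref{S:pre} contains the identity and the resulting Hardy inequality.
Existence is proved in Section \ref{S:ex}, and nonexistence in Section \ref{S:ne}.

\bigskip
{\small
\noindent{\bf Notation}
\begin{description}
\item$\bullet$ $\|\cdot\|$ is the norm of $L^2(\Omega)$, and $r=|x|$.
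\item$\bullet$ $\nu$ is the interior unit normal to $\partial\Omega$ at $0$.
\item$\bullet$ $B^\pm=\{x\in\R^N~|~x\cdot(\pm\nu-x)>0\}$ is the open ball with diameter $[0,\pm\nu]$.
\end{description}}

\section{Preliminaries}\label{S:pre}

For $\rho>0$ we have $\mu_\lambda(\Omega)=\mu_{\lambda/\rho^2}(\rho\,\Omega)$, and the dilation
carries minimizers to minimizers. Since $\partial\Omega$ is of class $C^2$ near $0$, after a large
dilation we may assume that
\begin{equation}\label{eq:balls}
\overline{B^+}\setminus\{0\}\subset\Omega,\qquad \overline{B^-}\cap\Omega=\emptyset.
\end{equation}
We do so from now on. This is the only use of the regularity of $\partial\Omega$.

Given a unit vector $p$, define on $\R^N\setminus\{0,p\}$ the functions
$$
w_p=\frac{x\cdot(p-x)}{|x|^{N/2}|x-p|^{N/2}},\qquad
t_p=\log\frac{|x-p|}{|x|},\qquad
V_p=\frac{1}{|x|^2|x-p|^2}.
$$

\begin{Lemma}\label{L:id}
For every function $f$ of class $C^2$ on an open interval,
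\begin{equation}\label{eq:id}
\Delta\big(w_p\,f(t_p)\big)=V_p\,w_p\,\big(f''(t_p)-\mu^+f(t_p)\big)
\end{equation}
wherever $f(t_p)$ is defined.
\end{Lemma}

\proof We drop the index $p$. From $\nabla t=|x-p|^{-2}(x-p)-|x|^{-2}x$ we get $|\nabla t|^2=V$.
Hence
$$
\Delta\big(wf(t)\big)=Vwf''(t)+Af'(t)+(\Delta w)f(t),\qquad A:=2\nabla w\cdot\nabla t+w\Delta t.
$$
The function $we^{Nt/2}=|x|^{-N}\,p\cdot x-|x|^{2-N}$ is harmonic. So is $we^{-Nt/2}$, because
the isometry $x\mapsto p-x$ preserves $w$ and changes the sign of $t$. The choices
$f(t)=e^{\pm Nt/2}$ therefore give $\mu^+Vw\pm\frac N2A+\Delta w=0$.
Thus $A=0$ and $\Delta w=-\mu^+Vw$.
\QED

\begin{Lemma}\label{L:hardy}
For every $v\in H^1_0(\Omega)$,
\begin{equation}\label{eq:hardy}
\int_\Omega|\nabla v|^2\,dx\ \ge\ \mu^+\int_\Omega\frac{v^2}{r^2(1+r)^2}\,dx.
\end{equation}
\end{Lemma}

\proof By (\ref{eq:balls}), the function $w=w_{-\nu}$ is smooth and nowhere zero in $\Omega$.
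For $v\in C^\infty_c(\Omega)$, an integration by parts and (\ref{eq:id}) with $f\equiv1$ give
$$
0\le\int_\Omega\Big|\nabla v-v\frac{\nabla w}{w}\Big|^2dx
=\int_\Omega\Big(|\nabla v|^2+\frac{\Delta w}{w}\,v^2\Big)dx
=\int_\Omega\big(|\nabla v|^2-\mu^+V_{-\nu}\,v^2\big)dx.
$$
Since $|x+\nu|\le1+r$, this proves (\ref{eq:hardy}) for such $v$. The general case follows by density
and Fatou's lemma.
\QED

As $\Omega$ is bounded, (\ref{eq:hardy}) shows that $v\mapsto v/r$ is continuous from $H^1_0(\Omega)$
to $L^2(\Omega)$. Moreover $\|v\|\le(\sup_\Omega r)\|v/r\|$, so $\mu_\lambda(\Omega)$ is finite.

\section{Existence}\label{S:ex}

\begin{Theorem}\label{T:ex}
If $\mu_\lambda(\Omega)<\mu^+$, then $\mu_\lambda(\Omega)$ is attained.
\end{Theorem}

\proof Put $\mu=\mu_\lambda(\Omega)$. The quadratic form
$$
Q(v)=\|\nabla v\|^2-\lambda\|v\|^2-\mu\|v/r\|^2
$$
is continuous and nonnegative on $H^1_0(\Omega)$. Hence it is convex, and so weakly lower semicontinuous.
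Choose $u_n\in H^1_0(\Omega)$ with $\|u_n/r\|=1$ and $Q(u_n)\to0$. Then $\|u_n\|$ is bounded,
and therefore so is $\|\nabla u_n\|$. Along a subsequence, $u_n$ converges to some $u$ weakly in
$H^1_0(\Omega)$ and strongly in $L^2(\Omega)$. By semicontinuity $Q(u)=0$, and it remains to
show that $u\ne0$.

By (\ref{eq:hardy}), the bound $(1+r)^{-2}\ge1-2r$ and the Cauchy-Schwarz inequality,
$$
\|\nabla u_n\|^2\ge\mu^+-2\mu^+\int_\Omega\frac{u_n^2}{r}\,dx\ge\mu^+-2\mu^+\|u_n\|.
$$
Thus $Q(u_n)\ge\mu^+-\mu-2\mu^+\|u_n\|-\lambda\|u_n\|^2$. If $u=0$, letting $n\to\infty$ gives
$\mu\ge\mu^+$, contrary to the hypothesis.
\QED

\section{Nonexistence}\label{S:ne}

The other half of Theorem \ref{T:main} rests on the following fact about supersolutions.

\begin{Theorem}\label{T:ne}
Let $\lambda\in\R$. There is no positive $u\in C^2(\Omega)$ such that $u/r\in L^2(\Omega)$ and
\begin{equation}\label{eq:super}
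-\Delta u\ge(\mu^+r^{-2}+\lambda)\,u\quad\text{in }\Omega.
\end{equation}
\end{Theorem}

We first deduce the consequence that we need.

\begin{Corollary}\label{C:ne}
If $\mu_\lambda(\Omega)$ is attained, then $\mu_\lambda(\Omega)<\mu^+$.
\end{Corollary}

\proof Suppose that $u$ attains $\mu=\mu_\lambda(\Omega)\ge\mu^+$. Replacing $u$ by $|u|$, we may
assume $u\ge0$. Then $u$ is a weak solution of $-\Delta u=(\mu r^{-2}+\lambda)u$.
The coefficients are smooth in $\Omega$, hence so is $u$ \cite[Corollary 8.11]{GT}.
Since $-\Delta u+|\lambda|u\ge0$ and $u\not\equiv0$, the strong maximum principle
\cite[Theorem 3.5]{GT} gives $u>0$ in $\Omega$. This contradicts Theorem \ref{T:ne}.
\QED

\noindent{\bf Proof of Theorem \ref{T:ne}.}
Suppose that such a $u$ exists. Write $w,t,V$ for $w_\nu,t_\nu,V_\nu$, and put $s=|x-\nu|$.
Note that $w>0$ in $B^+$.

\medskip
\noindent{\bf Step 1.} {\em Comparison of the weights.}
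Let $x\in B^+$ with $t>0$. Then $r<s$, $r+s\ge1$ and $r^2+s^2=1-2x\cdot(\nu-x)<1$.
Since $r=se^{-t}$, it follows that
\begin{equation}\label{eq:rs}
\tfrac12<s<1,\qquad \tfrac12e^{-t}<r<e^{-t}.
\end{equation}
Also $s^2\ge(1-r)^2\ge1-2r$. With $K:=2\mu^++|\lambda|$ we obtain
\begin{equation}\label{eq:weights}
\mu^+r^{-2}+\lambda=V\,(\mu^+s^2+\lambda r^2s^2)\ge V\,(\mu^+-Kr)\ge V\,(\mu^+-Ke^{-t}).
\end{equation}

\noindent{\bf Step 2.} {\em The test function.}
Fix $T\ge1$ so large that $Kte^{-t}\le t^{-3}$ for all $t\ge T$. For $0<\eps<1/T$ put
\begin{equation}\label{eq:test}
\f=w\,f(t),\qquad f(t)=(t-T)^2\Big(\frac1t-\eps\Big),
\end{equation}
on the set
$$
D_\eps=\{x\in B^+~|~T<t<1/\eps\}.
$$
This is the part of $B^+$ between two disjoint Apollonius spheres with foci $0$ and $\nu$.
They meet $\partial B^+$ orthogonally, so $D_\eps$ is a nonempty Lipschitz open set.
By (\ref{eq:rs}) and (\ref{eq:balls}), $\overline{D_\eps}$ is a compact subset of $\Omega\setminus\{\nu\}$.
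Hence $u$ and $\f$ are of class $C^2$ in a neighborhood of $\overline{D_\eps}$.
Moreover $\f>0$ in $D_\eps$ and $\f=0$ on $\partial D_\eps$, so the exterior normal derivative
$\partial_n\f$ is nonpositive.

For $T<t<1/\eps$ we have $0<f\le t$ and $f''=2T^2t^{-3}-2\eps$. By (\ref{eq:id}),
(\ref{eq:weights}) and the choice of $T$,
\begin{equation}\label{eq:sub}
\Delta\f+(\mu^+r^{-2}+\lambda)\f\ \ge\ Vw\,(f''-Ke^{-t}f)\ \ge\ Vw\,(t^{-3}-2\eps)
\quad\text{in }D_\eps.
\end{equation}

\noindent{\bf Step 3.} {\em Conclusion.}
By (\ref{eq:sub}), (\ref{eq:super}) and Green's formula,
\begin{equation}\label{eq:green}
\int_{D_\eps}uVw\,(t^{-3}-2\eps)\,dx\le\int_{D_\eps}(u\Delta\f-\f\Delta u)\,dx
=\int_{\partial D_\eps}u\,\partial_n\f\,d\sigma\le0.
\end{equation}
In $D_\eps$ we have $Vw\le(rs)^{-1-N/2}\le(r/2)^{-1-N/2}$ and $\frac12e^{-1/\eps}<r<1$,
by (\ref{eq:rs}). Thus (\ref{eq:green}) and the Cauchy-Schwarz inequality give
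\begin{align*}
\int_{D_\eps}uVw\,t^{-3}\,dx\le2\eps\int_{D_\eps}uVw\,dx
&\le2^{2+N/2}\,\eps\,\|u/r\|\Big(\int_{D_\eps}r^{-N}dx\Big)^{1/2}\\
&\le c\,\eps\,\|u/r\|\Big(\frac1\eps+\log2\Big)^{1/2},
\end{align*}
where $c$ depends only on $N$. As $\eps$ decreases to $0$, the right-hand side tends to $0$.
The left-hand side is positive and increases, because $D_\eps$ grows and the integrand is
positive and independent of $\eps$. This is a contradiction.
\QED

\begin{thebibliography}{9}
\footnotesize

\bibitem{BFT} Barbatis G., Filippas S., Tertikas A., Sharp Hardy and Hardy-Sobolev inequalities
with point singularities on the boundary. J. Math. Pures Appl. 117 (2018), 146--184. arXiv:1701.06336.

\bibitem{BM} Brezis H., Marcus M., Hardy's inequalities revisited.
Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 25 (1997), 217--237.

\bibitem{C} Cazacu C., New estimates for the Hardy constants of multipolar Schr\"odinger operators.
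Commun. Contemp. Math. 18 (2016). arXiv:1402.5933.

\bibitem{DFP} Devyver B., Fraas M., Pinchover Y., Optimal Hardy weight for second-order elliptic
operator: an answer to a problem of Agmon. J. Funct. Anal. 266 (2014), 4422--4489. arXiv:1208.2342.

\bibitem{F} Fall M. M., On the Hardy-Poincar\'e inequality with boundary singularities.
Commun. Contemp. Math. 14 (2012). arXiv:1008.4785.

\bibitem{FM} Fall M. M., Musina R., Hardy-Poincar\'e inequalities with boundary singularities.
Proc. Roy. Soc. Edinburgh Sect. A 142 (2012), 769--786. arXiv:1005.3400.

\bibitem{FM2} Fall M. M., Musina R., Sharp nonexistence results for a linear elliptic inequality
involving Hardy and Leray potentials. J. Inequal. Appl. 2011, Article ID 917201. arXiv:1006.5603.

\bibitem{GT} Gilbarg D., Trudinger N. S., Elliptic Partial Differential Equations of Second Order,
2nd ed. Springer, Berlin, 1983.

\bibitem{MP} Mitidieri E., Pohozaev S. I., A priori estimates and blow-up of solutions to nonlinear
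partial differential equations and inequalities. Proc. Steklov Inst. Math. 234 (2001), 1--362.

\end{thebibliography}

\end{document}
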